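\documentclass[envcountsame,11pt]{llncs}
\usepackage[a4paper,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,booktabs,lmodern}
\usepackage[breaklinks=true]{hyperref}

\def\bp{\textup{bp}}
\def\NP{\ensuremath{\mathsf{NP}}}
\def\FUP{\textsc{Popularity with Fixed Instability}}
\def\MUPMU{\textsc{Max-Utility Popular Matching with Instability Costs}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}%
  {0.8ex \@plus1ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\title{A short hardness proof for popular matchings\\ with one blocking edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A matching among agents with preferences is popular if no other matching beats it in a majority vote. Schlotter and Cseh proved that it is \NP-complete to decide whether some popular matching contains a given edge and has at most one blocking edge, or is blocked by exactly one prescribed edge. Their theorem holds for bipartite graphs of maximum degree~3 with single-peaked and single-crossing preferences.

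We give a short proof of this theorem that uses one type of gadget and no analysis of alternating paths. The same graph yields their hardness result for unit utilities. Moreover, every preference list in our instances is a restriction of one fixed ordering or of its reverse.
\end{abstract}

\section{Introduction}

In the stable matching problem of Gale and Shapley~\cite{GS62}, every vertex of a bipartite graph ranks its neighbors. The goal is a matching without \emph{blocking edges}, that is, without two neighbors who would both rather be matched to each other. G\"ardenfors~\cite{Gar75} proposed a weaker requirement: a matching is \emph{popular} if no other matching defeats it when the vertices vote. Popular matchings can be larger or more valuable than stable ones, at the price of some blocking edges.

Can we optimize over popular matchings if we tolerate only one blocking edge? Schlotter and Cseh~\cite[Theorem~3]{SC} showed that this is \NP-hard, even for bipartite graphs of maximum degree~3 with single-peaked and single-crossing preferences.\footnote{Theorem numbers and comparisons refer to the May 2022 arXiv version of~\cite{SC}.} Much of their proof is spent on these restrictions. In this paper we give a reduction in which the restrictions follow from the shape of the graph alone, and whose correctness rests on a simple count of votes.

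\subsection{Related work}

We first describe the reductions closest to ours, and then turn to restricted preferences.

\paragraph{Hardness results for popular matchings.}
Popularity can be tested in polynomial time~\cite{BIM10,HK13}, but in non-bipartite graphs it is \NP-complete to decide whether a popular matching exists~\cite{FKPZ19,GMSZ21}. Cseh, Faenza, Kavitha, and Powers~\cite{CFKP22} derived this and other results from the hardness of finding stable matchings with or without certain augmenting paths. From their work and from~\cite{SC} we keep the basic plan: each clause is a path that has to be cut, and contradictory cuts make a consistency edge block. The idea of closing all these paths by a single blocking edge is due to Kavitha (see~\cite[Remark~1]{SC}).

\paragraph{Popular matchings with one blocking edge.}
The only earlier proof of the theorem that we know is the original one. It begins with a reduction that uses variable and clause gadgets. This reduction is verified by classifying alternating paths, via the characterization of popularity by Huang and Kavitha~\cite{HK13}. A second construction lowers the degrees, using formulas with a bounded number of occurrences per variable. Single-peakedness is then checked against two explicit axes, and single-crossingness against $m+n+6$ explicit linear orders, where the formula has $m$ clauses and $n$ variables. A third construction handles unit utilities~\cite[Theorem~5]{SC}.

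\paragraph{Restricted preferences.}
Irving and Leather~\cite{IL86} encoded the closed sets of a poset as stable matchings. Cheng and Rosenbaum~\cite{CR20} and Eppstein~\cite{Epp20} achieved this with maximum degree~3 by representing each element by a cycle; our rings and soft links below are this device. Cheng and Rosenbaum also realize every poset with preferences derived from two lists. With a single master list on one side, the problems we study are polynomial-time solvable for any fixed number of blocking edges~\cite[Theorems~7 and~8]{SC}. Schlotter~\cite{Sch22} gave algorithms for preferences that are close to a master list.

\subsection{Our results and structure of the paper}

\paragraph{Section~\ref{sec:prelim}.}
After the definitions we make two observations. Observation~\ref{obs:domain} shows that in a bipartite graph of maximum degree~3, \emph{all} preferences are single-peaked and single-crossing as soon as no two vertices of degree~3 share a neighbor. This replaces the explicit axes and orders. Observation~\ref{obs:votes} shows that a perfect matching with one blocking edge can only lose to another perfect matching. This replaces the characterization of popularity.

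\paragraph{Section~\ref{sec:hardness}.}
Theorem~\ref{thm:main} contains Theorems~3 and~5 of~\cite{SC}, for a narrower class of preferences. We express satisfiability as a cut condition in an acyclic digraph, and replace every node by a cycle. Acyclicity makes all perfect matchings of the resulting graph easy to describe, and this one description serves both directions of the reduction. The only outside results we use are the \NP-hardness of \textsc{3-SAT} and, for membership in \NP, the polynomial-time test for popularity.

\section{Preliminaries}
\label{sec:prelim}

Section~\ref{sec:notation} fixes the terminology, which follows~\cite{SC}. Section~\ref{sec:problems} contains the two problems and the two observations.

\subsection{Model and notation}
\label{sec:notation}

\paragraph{Graphs and preference systems.}
A \emph{preference system} consists of a simple bipartite graph $G=(A,B;E)$ and, for each vertex, a strict ranking of its neighbors, which we list from best to worst. Every vertex prefers having any partner to being unmatched. We write $V=A\cup B$, and $\Delta_G$ for the maximum degree. A matching is \emph{perfect} if it covers~$V$.

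Digraphs have \emph{nodes} and \emph{arcs}, and their paths and cycles are simple and directed. An arc $(p,q)$ has \emph{tail}~$p$ and \emph{head}~$q$. It \emph{leaves} a node set~$X$ if $p\in X$ and $q\notin X$, and it \emph{enters}~$X$ if $p\notin X$ and $q\in X$.

\paragraph{Stability and popularity.}
Let $M$ be a matching and $e\in E\setminus M$. An endpoint of~$e$ \emph{wants}~$e$ if it prefers the other endpoint to its situation in~$M$. The edge~$e$ is \emph{blocking} for~$M$ if both endpoints want it, and \emph{negative} for~$M$ if neither does. The set of blocking edges is $\bp(M)$, and $M$ is \emph{stable} if this set is empty. A matching~$N$ is \emph{more popular} than~$M$ if the vertices that are better off in~$N$ outnumber those that are better off in~$M$. If there is no such~$N$, then $M$ is \emph{popular}.

\paragraph{Structured preferences.}
Preferences are \emph{single-peaked} if $V$ has a linear order, the \emph{axis}, with the following property: whenever neighbors $a,b,c$ of a vertex~$v$ appear on the axis in this order and $v$ prefers $a$ to~$b$, it also prefers $b$ to~$c$. They are \emph{single-crossing} if each list can be extended to a ranking of the whole opposite side, and each side can be ordered, so that for any two vertices $a,b$ on one side, the vertices preferring $a$ to~$b$ form a prefix or a suffix of the other side. We call a linear order~$L$ of~$V$ a \emph{reversible master list} if every preference list is a restriction of~$L$ or of the reverse of~$L$.

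\subsection{Problem definitions and initial results}
\label{sec:problems}

The following problems were introduced in~\cite{SC}.

\begin{center}
\fbox{\parbox{14.5cm}{
\MUPMU:\\[2pt]
\begin{tabular}{p{1.8cm}p{12cm}}
Input: & A preference system, utilities $\omega\colon E\to\mathbb{N}$, costs $c\colon E\to\mathbb{N}$, and $t,k\in\mathbb{N}$.\\
Question: & Does some popular matching $M$ satisfy $\sum_{e\in M}\omega(e)\ge t$ and $\sum_{e\in\bp(M)}c(e)\le k$?
\end{tabular}}}

\medskip
\fbox{\parbox{14.5cm}{
\FUP:\\[2pt]
\begin{tabular}{p{1.8cm}p{12cm}}
Input: & A preference system and a set $S\subseteq E$.\\
Question: & Does some popular matching $M$ satisfy $\bp(M)=S$?
\end{tabular}}}
\end{center}

Our first observation takes care of all restrictions on the preferences.

\begin{observation}
\label{obs:domain}
Suppose that $\Delta_G\le 3$ and that no two vertices of degree~$3$ have a common neighbor. Then any preferences on~$G$ admit a reversible master list, and are therefore single-peaked and single-crossing.
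\end{observation}

\begin{proof}
The preference lists of length~3 are pairwise disjoint. Concatenate them and append the remaining vertices to obtain an order~$L$. Each list of length~3 agrees with~$L$, and any shorter list agrees with~$L$ or with its reverse.

A list that is monotone along~$L$ is single-peaked on the axis~$L$. For the single-crossing property, extend each list according to~$L$ or its reverse, and on each side put the vertices that use~$L$ first. The vertices preferring $a$ to~$b$ then form exactly one of the two groups.
\qed
\end{proof}

The second observation applies the standard way of counting votes edge by edge (see~\cite{BIM10,HK13}) to a case where parity does the rest.

\begin{observation}
\label{obs:votes}
Let $M$ be a perfect matching with $\bp(M)=\{e\}$. A matching $N$ is more popular than~$M$ if and only if $N$ is perfect, contains~$e$, and contains no edge that is negative for~$M$.
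\end{observation}

\begin{proof}
Count a vote for~$N$ as $+1$ and a vote for~$M$ as~$-1$. The two endpoints of an edge of~$N$ contribute $2$ in total if the edge is~$e$, $-2$ if it is negative, and $0$ otherwise. Each of the $2(|M|-|N|)$ vertices unmatched in~$N$ contributes~$-1$. If $N$ has $\nu$ negative edges, the sum is therefore
\[
2\,|N\cap\{e\}|-2\nu-2(|M|-|N|).
\]
This is positive exactly if $e\in N$, $\nu=0$, and $|N|=|M|$.
\qed
\end{proof}

\section{Hardness results}
\label{sec:hardness}

Parts (a) and (b) of the next theorem give Theorem~3 of~\cite{SC}, and part~(c) gives Theorem~5 there.

\begin{theorem}
\label{thm:main}
Consider bipartite preference systems with $\Delta_G=3$ whose preferences are single-peaked, are single-crossing, and admit a reversible master list. On such systems, each of the following problems is \NP-complete:
\begin{itemize}
\item[\textup{(a)}] \FUP{} with $|S|=1$;
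\item[\textup{(b)}] \MUPMU{} with $c\equiv1$ and $k=t=1$, where one edge~$f^\star$ has utility~$1$ and all other edges have utility~$0$;
\item[\textup{(c)}] \MUPMU{} with $c\equiv1$, $k=1$, $\omega\equiv1$, and $t=|M_s|+1=|V|/2$, where $M_s$ is a stable matching.
\end{itemize}
\end{theorem}

The problems are in \NP, because one can decide in polynomial time whether a given matching is popular~\cite{BIM10,HK13}. We reduce from \textsc{3-SAT} with three distinct variables in each clause~\cite{GJ79}. Fix such a formula~$\varphi$, written so that \emph{in every clause the positive literals come first}. We translate $\varphi$ into a digraph in Section~\ref{sec:digraph}, and the digraph into a preference system in Section~\ref{sec:rings}.

\subsection{From formulas to digraphs}
\label{sec:digraph}

\paragraph{Construction.}
The digraph~$D$ has a source~$s$, a sink~$z$, and two nodes $p_\ell,q_\ell$ for each occurrence~$\ell$ of a literal in~$\varphi$. Each arc is either \emph{soft} ($\to$) or \emph{hard} ($\Rightarrow$). For each clause $\ell_1\vee\ell_2\vee\ell_3$ we add the \emph{clause path}
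\[
s\Rightarrow p_{\ell_1}\to q_{\ell_1}\Rightarrow p_{\ell_2}\to q_{\ell_2}\Rightarrow p_{\ell_3}\to q_{\ell_3}\Rightarrow z,
\]
and we call $p_\ell\to q_\ell$ the \emph{arc of}~$\ell$. Whenever $\ell$ is a positive and $\ell'$ a negative occurrence of the same variable, we add the soft \emph{consistency arc} $q_\ell\to p_{\ell'}$. As in Karp's reduction to \textsc{Clique}~\cite{Kar72}, treating all contradictory pairs directly makes variable gadgets unnecessary.

The digraph $D$ is acyclic. Indeed, list $s$, then the pairs $p_\ell,q_\ell$ of the positive occurrences in their order in~$\varphi$, then likewise those of the negative occurrences, and finally~$z$. Every arc points forward in this list.

Call a node set~$X$ a \emph{separator} if
\begin{itemize}
\addtolength{\itemindent}{8pt}
\item[(s1)] no soft arc enters~$X$, and
\item[(s2)] every $s$--$z$ path contains a soft arc that leaves~$X$.
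\end{itemize}

\begin{lemma}
\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if $D$ has a separator.
\end{lemma}

\begin{proof}
Take a satisfying assignment. The nodes that belong to a variable~$x$ form four layers,
\[
\{p_\ell:\ell\text{ positive}\}\ \to\ \{q_\ell:\ell\text{ positive}\}\ \to\ \{p_\ell:\ell\text{ negative}\}\ \to\ \{q_\ell:\ell\text{ negative}\},
\]
where $\ell$ ranges over the occurrences of~$x$. Every soft arc goes from a layer of some variable to its next layer. Let $X$ consist of the first layer of each true variable and the first three layers of each false variable. Then (s1) holds, and the arc of every true literal leaves~$X$.

An $s$--$z$ path without consistency arcs is a clause path. An $s$--$z$ path through a consistency arc $q_\ell\to p_{\ell'}$ contains the arcs of both $\ell$ and~$\ell'$, since no other arc has head~$q_\ell$ or tail~$p_{\ell'}$. In either case the path contains the arc of a true literal, so (s2) holds.

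Conversely, let $X$ be a separator. By (s2), each clause has an occurrence whose arc leaves~$X$; choose one. If we chose a positive occurrence~$\ell$ and a negative occurrence~$\ell'$ of the same variable, then $q_\ell\notin X$ and $p_{\ell'}\in X$, so the arc $q_\ell\to p_{\ell'}$ violates~(s1). Hence all chosen literals can be made true simultaneously.
\qed
\end{proof}

\subsection{From digraphs to preference systems}
\label{sec:rings}

\paragraph{Construction.}
Let $D'$ be $D$ together with the \emph{return arc} $(z,s)$, which is neither soft nor hard. Replace each node~$p$, incident with $d$ arcs of~$D'$, by a cycle of length~$4d$, the \emph{ring} of~$p$. Number its vertices $0,\dots,4d-1$ in cyclic order, and put the even ones in~$A$ and the odd ones in~$B$. We write $v^+$ and $v^-$ for the successor and the predecessor of a vertex~$v$ on its ring.

Number the arcs at~$p$ from $0$ to~$d-1$. The \emph{port} of the $i$-th arc on this ring is vertex~$4i$ if $p$ is its head, and vertex $4i+1$ if $p$ is its tail. For each arc of~$D'$, join its two ports by an edge, the \emph{link} of the arc. This completes the graph~$G$.

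Every vertex~$v$ prefers $v^+$ to~$v^-$. If $v$ is a port, it ranks the other endpoint~$v^\circ$ of its link as follows.

\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
arc & tail port $v\in B$ & head port $v\in A$\\
\midrule
soft & $v^+,\ v^\circ,\ v^-$ & $v^+,\ v^\circ,\ v^-$\\
hard & $v^\circ,\ v^+,\ v^-$ & $v^+,\ v^-,\ v^\circ$\\
return & $v^\circ,\ v^+,\ v^-$ & $v^\circ,\ v^+,\ v^-$\\
\bottomrule
\end{tabular}
\end{center}

Let $e^\star$ be the link of the return arc, and let $u\in A$ be its port on the ring of~$s$. We set $S=\{e^\star\}$ and $f^\star=(u,u^+)$. The endpoints of~$e^\star$ rank each other first, so $e^\star$ blocks every matching that does not contain it.

The construction takes polynomial time, and $G$ is bipartite with $|A|=|B|$ and $\Delta_G=3$. The vertices of degree~3 are the ports. Ports on the same ring are at least three steps apart, so no vertex is adjacent to two ports. By Observation~\ref{obs:domain}, the preferences have all the properties required in Theorem~\ref{thm:main}.

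\paragraph{Correctness.}
Each ring has exactly two perfect matchings. For a node set~$X$, let $M_X$ be the perfect matching of~$G$ that matches every vertex of~$B$ to its successor on the rings of nodes in~$X$, and every vertex of~$A$ to its successor on all other rings. The perfect matchings without links are precisely the matchings~$M_X$. The next lemma describes the remaining ones.

\begin{lemma}
\label{lem:perfect}
A non-empty set of links is the set of all links in some perfect matching if and only if it consists of~$e^\star$ and the links of an $s$--$z$ path in~$D$.
\end{lemma}

\begin{proof}
Each ring has equally many vertices in $A$ and in~$B$. So on each ring, the links of a perfect matching cover as many head ports as tail ports. The corresponding arcs thus have equal in-degree and out-degree at every node, and split into arc-disjoint cycles of~$D'$. As $D$ is acyclic, each of these cycles uses the return arc, so there is only one.

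Conversely, take the links of an $s$--$z$ path together with~$e^\star$. On each ring that they meet, they cover one vertex of~$A$ and one of~$B$. The rest of such a ring consists of two paths, each with an even number of vertices. These paths and the untouched rings all have perfect matchings.
\qed
\end{proof}

\begin{lemma}
\label{lem:popular}
The matching $M_X$ is popular with $\bp(M_X)=\{e^\star\}$ if and only if $X$ is a separator.
\end{lemma}

\begin{proof}
We go through the edges outside~$M_X$ other than the blocking edge~$e^\star$. A ring edge $(v,v^+)$ is wanted by $v$ but not by~$v^+$. The link of a hard arc is wanted by its tail port but not by its head port. These edges are therefore neither blocking nor negative. The link of a soft arc $(p,q)$ is wanted by its tail port exactly if $p\notin X$, and by its head port exactly if $q\in X$. So it is blocking exactly if the arc enters~$X$, and negative exactly if the arc leaves~$X$.

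Hence $\bp(M_X)=\{e^\star\}$ is equivalent to~(s1). Assume that this holds. By Observation~\ref{obs:votes}, $M_X$ is popular if and only if every perfect matching containing~$e^\star$ has an edge that is negative for~$M_X$. By Lemma~\ref{lem:perfect}, this is condition~(s2).
\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Every $a\in A$ ranks $a^+$ first in $G-e^\star$. So for every matching~$M$,
\begin{equation}
\label{eq:unmatched}
\text{if $b\in B$ is unmatched, then $(b^-,b)$ blocks $M$, unless $b=u^+$ and $e^\star\in M$.}
\end{equation}
We show that each of the three instances has a solution exactly if $\varphi$ is satisfiable. In~(c) we take $t=|V|/2$, and verify at the end that this equals $|M_s|+1$.

\paragraph{Direction ``$\Leftarrow$''.}
If $\varphi$ is satisfiable, then Lemma~\ref{lem:sat} gives a separator~$X$. No soft arc is incident with~$s$, so we may assume $s\notin X$, which means $f^\star\in M_X$. By Lemma~\ref{lem:popular}, the perfect matching~$M_X$ solves (a), (b), and~(c).

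\paragraph{Direction ``$\Rightarrow$''.}
Let $M$ solve~(a). Then $e^\star\notin M$ and no ring edge blocks~$M$. By~\eqref{eq:unmatched}, $M$ covers~$B$, so it is perfect. By Lemma~\ref{lem:perfect} it contains no link, and hence $M=M_X$ for some~$X$. Lemmas~\ref{lem:popular} and~\ref{lem:sat} show that $\varphi$ is satisfiable.

A solution of~(b) contains~$f^\star$, so it avoids the adjacent edge~$e^\star$. It is therefore blocked by~$e^\star$ and, as $k=1$, by no other edge. Thus it solves~(a).

For~(c), we claim that a perfect matching containing~$e^\star$ has at least two blocking edges. By Lemma~\ref{lem:perfect}, it contains the links of an $s$--$z$ path, and the first and last arcs of this path are two distinct hard arcs. The head port~$a$ of each is matched to its last choice, and $a$ is the first choice of~$a^-$, which is not a port. So $(a^-,a)$ blocks for both of these ports, proving the claim. Consequently a solution of~(c) avoids~$e^\star$, and again solves~(a).

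Finally, let $M_s$ be a stable matching. Every perfect matching has a blocking edge, whether or not it contains~$e^\star$, so $M_s$ is not perfect. By~\eqref{eq:unmatched}, it covers $B\setminus\{u^+\}$. Hence $|M_s|+1=|B|=|V|/2$.
\qed

\section{Conclusion}

We obtained the hardness theorems of Schlotter and Cseh for one blocking edge and strict preferences from a single construction. The proof also sharpens the boundary drawn by their master-list algorithm: the three problems in Theorem~\ref{thm:main} are polynomial-time solvable if all vertices follow one list, and \NP-complete once vertices of degree~2 may read that list backwards. Our graphs need not be planar, and we have not determined whether the theorem survives this further restriction.

\end{document}
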